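\documentclass[11pt]{article}

\usepackage{amsfonts, amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oD}{\overline{D}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\begin{center}
{\bf\LARGE The critical order for zeros of differences \\
\vskip 1 mm
of meromorphic functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 3mm

\begin{abstract}
It is shown that $f(z+1)-f(z)$ has infinitely many zeros whenever $f$ is a transcendental meromorphic function of order less than $2/3$, and that this fails for order $2/3$. This gives the sharp answer, in terms of order, to a question of Bergweiler and Langley.
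\end{abstract}

\section{Introduction}

The derivative of a slowly growing transcendental meromorphic function cannot avoid the value zero. Answering a question of Hayman, Eremenko, Langley and Rossi \cite{ELR} proved that $f'$ has infinitely many zeros if $T(r,f)=o(r)$, and Hinchliffe \cite{Hi} showed that it suffices to assume this along a sequence of radii. The exponential function shows that the critical order for this problem is one.

Bergweiler and Langley \cite{BL} asked whether the same is true of the difference
$$
\Delta f(z)=f(z+1)-f(z).
$$
The difficulty comes from the poles of $f$, which may cancel in $\Delta f$. They obtained a positive answer for lower order less than one, provided that only finitely many pairs of poles differ by $1$. They also constructed a function of order one and lower order zero for which $\Delta f$ has a single zero. With no restriction on the poles, they proved that at least one of $\Delta f$ and $\Delta f/f$ has infinitely many zeros if $T(r,f)=O((\log r)^2)$, and Langley \cite{La} extended this alternative to order less than $1/6$. Chen and Shon \cite{CS} studied zeros and fixed points of differences, again under conditions on the poles. As far as we know, it has remained undecided whether order less than one forces $\Delta f$ itself to have infinitely many zeros, or whether any bound on the order does.

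We determine the critical order, which turns out to differ from that for the derivative.

\begin{theorem}\label{mainthm}
Let $f$ be a transcendental meromorphic function of order less than $2/3$. Then $\Delta f$ has infinitely many zeros.
\end{theorem}

The same conclusion follows for $\Delta^nf-p$, for every $n\geq1$ and every polynomial $p$, on applying the theorem to $\Delta^{n-1}f-p_1$, where $p_1$ is a polynomial with $\Delta p_1=p$. In particular, every $\Delta^n f$ has infinitely many fixed points. A rescaling gives the result for any non-zero step.

Theorem \ref{mainthm} is a consequence of a lower bound for the number $\overline n(r,f)$ of distinct poles of $f$ in $|z|\le r$. In this bound nothing is assumed about the growth of $f$ itself.

\begin{theorem}\label{polethm}
Let $f$ be meromorphic. Suppose that $\Delta f$ is transcendental of order $\sigma<1$ and has only finitely many zeros. Then
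\begin{equation}\label{polebound}
\limsup_{r\to\infty}\frac{\log^+\overline n(r,f)}{\log r}\geq 1-\frac{\sigma}{2}.
\end{equation}
\end{theorem}

Finally, we show that the constants in both theorems are best possible.

\begin{theorem}\label{examplethm}
For each $\sigma\in(0,2/3]$ there is a meromorphic function $f$ of order $1-\sigma/2$ such that $\Delta f$ has order $\sigma$ and has no zeros. In particular, there is such a function of order $2/3$.
\end{theorem}

We do not address finer growth conditions within order $2/3$.

Our grouping of the poles into strings is in the spirit of the method used by Halburd and Korhonen \cite{HK} for delay differential equations. One iterates the equation from a singular point, charges that point to the poles which the iteration produces, and compares the total with the number of poles that slow growth allows. Here the equation is
\begin{equation}\label{recurrence}
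f(z+1)=f(z)+\Delta f(z).
\end{equation}
Its singularity patterns have to be confined, and their total length is the number of poles of $f$. The new point is a lower bound for this length. Informally, if $\Delta f$ has no zeros and has $n$ poles in $|z|\le r$, then its saddle points near $|z|=r$ must be paid for by patterns of total length about $r/\sqrt n$. The equation $n=r/\sqrt n$ gives the exponent $2/3$.

To prove the lower bound we combine the pole count with the two-phase growth estimate that goes back to Carleman and Beurling, in the form given by Alt, Caffarelli and Friedman \cite{ACF}, and with Vitushkin's localization of the $\overline\partial$-operator \cite{Vi}. In Theorem \ref{examplethm}, the device of joining two poles of $\Delta f$ with opposite residues by a string of poles of $f$ is taken from \cite{BL}. What reduces the order is that the strings are placed at saddle points.

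Standard facts of Nevanlinna theory \cite{Ha} and about harmonic measure \cite{GM} will be used freely. We write $D(z,s)$ and $\oD(z,s)$ for open and closed discs. The \emph{content} of a set is the infimum of the sum of the radii of discs covering it. A set of content less than $s/2$ misses some circle with a given centre and with radius in a given interval of length $s$. The same holds for horizontal lines.

\section{Singularity patterns when there are few poles}\label{sec:patterns}

In this section and the next, $f$ satisfies the hypotheses of Theorem \ref{polethm}, and we suppose that \eqref{polebound} fails. We can then fix $\alpha\geq1/2$ and $\rho\in(\sigma,1)$ such that
\begin{equation}\label{exponents}
\overline n(r,f)=O(r^\alpha),\qquad 2\alpha+\rho<2.
\end{equation}
Write $\Delta f=P/H$, where $P$ is a polynomial and $H$ is a transcendental entire function of order $\sigma$ having no zero in common with $P$. The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on $f$, $\alpha$, $\rho$ and the integer $N$ fixed in Section \ref{sec:approx}.

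By \eqref{recurrence}, a pole of $f$ is reproduced at successive integer steps, in both directions, until it meets a pole of $\Delta f$. Since $\alpha<1$, every such pattern terminates. Thus the poles of $f$ form finite strings $p+1,\ldots,p+m$. The zeros of $H$ lie among the points $p,\ldots,p+m$ of these strings, and the residues of $\Delta f$ at these $m+1$ points sum to zero. Hence $\Delta f$ has a single-valued primitive off the segments $[p,p+m]$. Explicitly, the function
$$
\Phi(z)=\int_0^1f(z+t)\,dt
$$
is holomorphic off the \emph{cuts} $[p-1,p]$, one for each pole $p$ of $f$, and $\Phi'=P/H$.

From now on, ``pole'' means a pole of $f$. Let $\mu$ be the measure with unit mass at each pole, and put $\mu(z,s)=\mu(\oD(z,s))$. We will often use Vitali's covering lemma in the following form.

\medskip
\noindent(V) \emph{Suppose that each point $z$ of a bounded set is the centre of a disc $\oD(z,t)$, of bounded radius, with $\mu(z,t)>\beta t$. Then finitely many of these discs are disjoint and, when enlarged five times, cover all the others. So the content of the set is at most $5/\beta$ times the number of poles in the discs.}
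\medskip

Let $u=\log|H|$, and let $U(z)$ be the mean of $u$ on the circle of radius one about $z$. Then $U$ is continuous and subharmonic, $U\geq u$, and $U=u$ at distance at least $2$ from the poles. Put
$$
q(z,s)=1+\osc_{\oD(z,s)}U,\qquad \Psi(z,s)=\frac{\mu(z,s)\sqrt{q(z,s)}}{s}.
$$
Since $\mu$ and $q$ increase with the disc,
\begin{equation}\label{shift}
\Psi(z',s)\le A\,\Psi(z,As)\qquad\text{if }|z'-z|\le(A-1)s.
\end{equation}

\begin{lemma}\label{harnack}
For $s\geq1$ we have
$$
\osc_{\oD(z,s)}U\le C\log(2s)\Bigl(\max_{\oD(z,4s)}U-U(z)\Bigr).
$$
\end{lemma}

\begin{proof}
Let $M$ be the maximum on the right. In $D(z,4s)$ the function $M-u$ is the sum of a non-negative harmonic function and of Green's functions, one for each zero of $H$. Compare the means of each term on the unit circles about $z$ and about $\zeta\in\oD(z,s)$. If the term is harmonic in $D(z,3s)$, they are comparable by Harnack's inequality. Otherwise the first mean is at least $\log(4/3)$ and the second is at most $\log(8s)$. Hence $M-U(\zeta)\le C\log(2s)(M-U(z))$.
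\end{proof}

It follows from Lemma \ref{harnack} and \eqref{exponents} that
\begin{equation}\label{large}
\mu(z,s)\le Cs^\alpha,\quad q(z,s)\le Cs^\rho,\quad \Psi(z,s)\le Cs^{\alpha+\rho/2-1}
\end{equation}
for $s\geq\max\{1,|z|/1000\}$. The last exponent is negative.

The next lemma is classical. Green's functions and harmonic measures are always extended by zero outside their domains, and regularized so as to be subharmonic across the boundary.

\begin{lemma}\label{classical}
Let $0<s\le S$.
\begin{itemize}
\item[(i)] If $v_1,v_2$ are non-negative subharmonic functions in $D(z,S)$ with $v_1v_2=0$ almost everywhere, then
$$
\sup_{D(z,s)}v_1\,\sup_{D(z,s)}v_2\le C\,\frac{s^2}{S^2}\,\sup_{D(z,S)}v_1\,\sup_{D(z,S)}v_2 .
$$
\item[(ii)] Let $V$ be a bounded domain whose complement meets every circle $|\zeta-z|=t$ with $s\le t\le S$. Then the harmonic measure of $\partial V\setminus D(z,S)$ from a point of $V\cap\oD(z,s)$ is at most $C\sqrt{s/S}$. So is the harmonic measure of $\partial V\cap\oD(z,s)$ from a point of $V\setminus D(z,S)$.
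\end{itemize}
\end{lemma}

\begin{proof}
Part (ii) follows from Beurling's projection theorem \cite[Section III.9]{GM} and an inversion. For (i) we recall the argument of \cite{ACF}. We may assume that $s\le S/4$ and that the left side is positive. Let $I_j(t)=\int_{D(z,t)}|\nabla v_j|^2$. For almost every $t\in(s,S)$, the functions $v_j$ are absolutely continuous on $|\zeta-z|=t$, and are positive on disjoint non-empty sets of angular measures $\vartheta_j$. Subharmonicity and Wirtinger's inequality give
$$
I_j(t)\le\int_{|\zeta-z|=t}v_j\,\partial_nv_j\le\frac{t\vartheta_j}{2\pi}\,I_j'(t).
$$
As $\vartheta_1+\vartheta_2\le2\pi$, the function $t^{-4}I_1I_2$ is non-decreasing. Wirtinger's inequality and the sub-mean value property give $\sup_{D(z,s)}v_j^2\le CI_j(2s)$. Caccioppoli's inequality gives $I_j(S/2)\le C\sup_{D(z,S)}v_j^2$. This proves (i).
\end{proof}

We now show that, where $\Psi$ is small, the cuts are too short to separate the set on which $H$ is large.

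\begin{lemma}\label{connection}
There is $c_0>0$ with the following property. Let $S\geq4$, $Q=q(z_0,2S)$ and $z_1,z_2\in D(z_0,c_0S/Q)$. Suppose that $\Psi(z_j,s)\le c_0/\log^2(SQ)$ for all $s>0$ and $j=1,2$. Then
$$
|\Phi(z_1)-\Phi(z_2)|\le\frac{CSQ\,\max_{\oD(z_0,S)}|P|}{\min\{|H(z_1)|,|H(z_2)|\}} .
$$
\end{lemma}

\begin{proof}
Put $\epsilon=c_0/\log^2(SQ)$. For small $c_0$ there is no pole within distance $6$ of $z_j$, and $\mu(z_0,2S)\sqrt Q\le3\epsilon S$. By averaging, we can choose $R\in[S/2,S]$ so that every pole is at distance at least $4$ from the circle $\Gamma=\partial D(z_0,R)$ and
\begin{equation}\label{goodcircle}
\sum_{p\in D(z_0,R)}\frac{\sqrt Q}{\dist(p,\Gamma)}\le C\epsilon\log S ,
\end{equation}
the sum being taken over poles. Let $K$ be the union of the closed discs of radius $3$ about the poles. Choose $\ell$ with $1\le\min_ju(z_j)-\ell\le2$ such that the curve $u=\ell$ is smooth and transversal to $\Gamma$ and $\partial K$. Put
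$$
v=(u-\ell)^+,\qquad \Omega=\{v>0\}\cap D(z_0,R).
$$
Then $v(z_j)\geq1$, and $v\le2Q$ in $D(z_0,2S)$. Let $G_j$ be Green's function, with pole $z_j$, of the component of $\Omega$ containing $z_j$, and consider the vector fields
$$
X_j=\frac{G_j\nabla v-v\nabla G_j}{2\pi v(z_j)} .
$$
The divergence of $X_j$ in $\Omega$ is the unit mass at $z_j$, and $X_j$ vanishes on the curve $u=\ell$. Its outward flux through $\Gamma$ is therefore a probability measure $\nu_j$, equal to $v/v(z_j)$ times harmonic measure from $z_j$. We need three estimates.

First, $\int|\nabla G_j|\le CS$ and $\|G_j\|_{L^2}\le CS$, while $\|\nabla v\|_{L^2(\Omega)}\le CQ$ by Caccioppoli's inequality. Hence
\begin{equation}\label{X1}
\int_\Omega|X_j|\le CSQ .
\end{equation}

Second, put $G=G_1/v(z_1)-G_2/v(z_2)$; we may assume that $z_1\ne z_2$. The sets $\Omega_1=\{G>0\}$ and $\Omega_2=\{G<0\}$ are disjoint, and on $\Omega_j$ the function $v(z_j)|G|$ is Green's function with pole $z_j$. Let $\omega_j$ be the harmonic measure of $\Gamma$ in $\Omega_j$. The positive and negative parts of $\nu_1-\nu_2$ have equal masses, and these are at most $2Q\omega_1(z_1)$ and $2Q\omega_2(z_2)$ respectively. By Lemma \ref{classical}(i), $\omega_1(z_1)\omega_2(z_2)\le C(c_0/Q)^2$. Thus
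\begin{equation}\label{X2}
\|\nu_1-\nu_2\|\le Cc_0 .
\end{equation}

Third, let $\zeta\in\Omega\cap\partial K$. We claim that
\begin{equation}\label{threeG}
G_j(\zeta)v(\zeta)\le C\log(SQ)\,v(z_j).
\end{equation}
This is clear if $v(\zeta)\le1$. Otherwise note that $u=U$ is harmonic on $D(\zeta,1)$, so that $v\geq v(\zeta)/2$ on $D(\zeta,c/Q)$. On the boundary of this small disc, Green's function with pole $\zeta$ is at most $C\log(SQ)$. The maximum principle and the symmetry of Green's function give \eqref{threeG}.

Now put $\lambda=G_j(\zeta)/v(\zeta)$ and $\delta=\min\{|\zeta-z_j|/2,\dist(\zeta,\Gamma)\}$. The positive and negative parts of $G_j-\lambda v$ are subharmonic in $D(\zeta,\delta)$, and both vanish at $\zeta$. Letting $s\to0$ in Lemma \ref{classical}(i) gives
$$
|\nabla(G_j-\lambda v)(\zeta)|^2\le C\lambda\,\delta^{-2}\sup_{D(\zeta,\delta)}G_j\,\sup_{D(\zeta,\delta)}v .
$$
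The first supremum is at most $C\log S$. The second is at most $v(z_j)q(z_j,2|\zeta-z_j|)$, and also at most $2Q$. Since $2\pi v(z_j)|X_j|=v|\nabla(G_j-\lambda v)|$ at $\zeta$, we deduce from \eqref{threeG} that
$$
|X_j(\zeta)|\le C\log(SQ)\left(\frac{\sqrt{q(z_j,2|\zeta-z_j|)}}{|\zeta-z_j|}+\frac{\sqrt Q}{\dist(\zeta,\Gamma)}\right).
$$
Integrate over $\Omega\cap\partial K$, grouping the poles dyadically by their distance from $z_j$. By the hypothesis on $\Psi$ and \eqref{goodcircle},
\begin{equation}\label{X3}
\int_{\Omega\cap\partial K}|X_j|\le C\epsilon\log^2(SQ)=Cc_0 .
\end{equation}

Suppose that $\Phi(z_1)\ne\Phi(z_2)$, and let
$$
\varphi=\min\left\{1,\frac{|\Phi-\Phi(z_1)|}{|\Phi(z_2)-\Phi(z_1)|}\right\}.
$$
The divergence theorem for $\varphi(X_1-X_2)$ on $\Omega\setminus K$, together with \eqref{X1}, \eqref{X2} and \eqref{X3}, yields
$$
1=\varphi(z_2)-\varphi(z_1)\le Cc_0+CSQ\,\frac{e^{-\ell}\max_{\oD(z_0,S)}|P|}{|\Phi(z_2)-\Phi(z_1)|}.
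$$
The lemma follows when $c_0$ is small.
\end{proof}

We call a point $z$ of large modulus \emph{admissible} if $\Psi(z,s)\le(\log|z|)^{-3}$ for all $s>0$. Such a point is far from every cut.

\begin{lemma}\label{apriori}
There are constants $a\in\C$ and $B>0$ such that the function
\begin{equation}\label{gdef}
g=\frac{\Phi-a}{\Phi'}=\frac{H(\Phi-a)}{P}
\end{equation}
satisfies $|g(z)|\le|z|^B$ at all admissible points of large modulus.
\end{lemma}

\begin{proof}
By \eqref{large} and (V), the non-admissible points in $r\le|z|\le2r$ have content $O(r^{\alpha+\rho/2}\log^3r)=o(r)$. So for each large $j$ some circle about the origin, with radius in $[2^j,2^{j+1}]$, consists of admissible points. Let $z_j$ be a point of this circle at which $|H|$ is greatest.

Fix $A$ with $A(1-\rho)>1$. Lemma \ref{connection}, with $z_0=0$ and $S=2^{Aj}$, applies to any two admissible points with moduli in $[2^{j-1},2^{j+2}]$. In particular,
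$$
|\Phi(z_{j+1})-\Phi(z_j)|\le 2^{Cj}/M(2^j,H).
$$
As $H$ is transcendental, $M(2r,H)/M(r,H)\to\infty$. Hence $\Phi(z_j)$ tends to a limit $a$, and $|\Phi(z_j)-a|\le2^{Cj}/M(2^j,H)$. If $z$ is admissible and $2^{j-1}\le|z|\le2^j$, then $|H(z)|\le M(2^j,H)\le|H(z_j)|$, and Lemma \ref{connection} gives $|\Phi(z)-\Phi(z_j)|\le2^{Cj}/|H(z)|$. The assertion follows.
\end{proof}

\section{The size of the singularities on the cuts}\label{sec:approx}

Outside a large disc, $g$ is holomorphic off the cuts. We will show that $m$ poles in a disc of radius $d$ make $g$ differ from a holomorphic function by little more than $m^2/d$. We first record how local approximations are combined.

\begin{lemma}\label{glue}
Let $Y$ be a finite subset of the lattice $s(\Z+i\Z)$. For each $y\in Y$, let $F_y$ be holomorphic in $D(y,20s)$, with $|g-F_y|\le e_y$ there outside a set of content less than $s/2$. Let $W$ be the open set of points $z$ such that all lattice points in $\oD(z,2s)$ belong to $Y$. Then there is a function $F$, holomorphic in $W$, such that
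$$
|F(z)-F_y(z)|\le C\sum_{y'\in Y}\frac{s\,e_{y'}}{s+|z-y'|}\qquad(z\in W,\ |z-y|\le2s).
$$
\end{lemma}

\begin{proof}
If $y,y'\in Y$ and $|y-y'|\le4s$, then some circle about $y$ with radius in $[6s,10s]$ misses both exceptional sets. By the maximum principle, $|F_y-F_{y'}|\le e_y+e_{y'}$ in $D(y,6s)$. Take a smooth partition of unity $\chi_y$, indexed by the lattice, with $\chi_y$ supported in $D(y,s)$ and $|\nabla\chi_y|\le C/s$. On $W$, the function $\widetilde F=\sum\chi_yF_y$ satisfies $|\overline\partial\widetilde F(z)|\le Cs^{-1}\sum_{|y-z|<s}e_y$. Subtract from $\widetilde F$ the Cauchy transform of the restriction of $\overline\partial\widetilde F$ to $W$.
\end{proof}

Fix an integer $N$ such that $\eta=1/N$ satisfies
\begin{equation}\label{eta}
77\eta<2-2\alpha-\rho .
\end{equation}
For large $r$ and $0\le k\le N$, put
$$
\theta=r^{-\eta},\quad\kappa=r^{\eta^2},\quad d_k=\frac{\theta^kr}{1000},\quad\epsilon_k=\theta^{22}\kappa^{10k},\quad\Lambda_k=\theta^{-77}\kappa^{-10k}.
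$$
Since $\kappa^N=1/\theta$, we have $\theta^{22}\le\epsilon_k\le\theta^{12}$ and $\theta^{-67}\le\Lambda_k\le r$. Note that $\kappa$ exceeds every fixed power of $\log r$ when $r$ is large. We call a point $z$ \emph{$(\beta,d)$-generic} if $\mu(z,t)\le\beta t$ for $0<t\le d$.

\begin{lemma}\label{mainlemma}
The following holds for all sufficiently large $r$. Let $0\le k\le N$, $d=d_k$ and $\beta\geq0$. Suppose that $\oD(x,100d)$ lies in the annulus $r/2<|z|<2r$, and that
\begin{gather}
\Psi(x,t)\le\epsilon_k\quad\text{for all }t\geq d,\label{hypa}\\
\mu(x,100d)\le\beta d,\qquad \beta\sqrt{q(x,100d)}\le\epsilon_k .\label{hypb}
\end{gather}
Then the $(\kappa\beta,d)$-generic points of $D(x,20d)$ are admissible, and there is a function $F$, holomorphic in $D(x,20d)$, such that $|g-F|\le\Lambda_k\beta^2d$ at all these points.
\end{lemma}

By (V), the remaining points of $D(x,20d)$ have content at most $5d/\kappa$.

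\begin{proof}
If $z\in D(x,70d)$ is not admissible, then $\Psi(z,t)>(\log2r)^{-3}$ for some $t$, and $t<d$ by \eqref{shift} and \eqref{hypa}. So $\beta>0$ and $\mu(z,t)>\beta t/(\epsilon_k\log^32r)$. This proves the first assertion. By (V), it also shows that the non-admissible points of $D(x,70d)$ have content at most $\theta^{11}d$.

We construct $F$ by descending induction on $k$. If $d\le\theta^{-11}$, as happens for $k=N$, then by \eqref{hypa} there is no pole within distance $100\theta^{-11}$ of $x$, and we take $F=g$. We do the same if $\mu(x,100d)=0$. So assume that $d>\theta^{-11}$ and $\beta\geq1/d$, and put
$$
\hat q=\epsilon_k^2/\beta^2\geq q(x,100d).
$$

Suppose first that $\hat q\le\theta^{-7}$. Let $s=\theta^8d$, and let $y\in D(x,30d)$ be a point of the lattice $s(\Z+i\Z)$. Some circle about $y$ with radius in $[20s,30s]$ consists of admissible points. Let $y^*$ be a point of it at which $|H|$ is greatest, and put $F_y=(\Phi(y^*)-a)H/P$. Lemma \ref{connection}, with $z_0=y$ and $S=d$, gives
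$$
|g(z)-F_y(z)|=\left|\frac{H(z)}{P(z)}\right||\Phi(z)-\Phi(y^*)|\le C\theta^{-7}d
$$
at the admissible points of $D(y,20s)$. Lemma \ref{glue} then provides $F$ with $|g-F|\le C\theta^{-15}d$ at the admissible points of $D(x,20d)$. This suffices, because $\beta^2=\epsilon_k^2/\hat q\geq\theta^{51}$.

Assume from now on that $\hat q>\theta^{-7}$, and put $s=\theta d=d_{k+1}$.

\medskip
\emph{Step 1: approximation outside some exceptional discs.}
Call a point $y\in D(x,70d)$ of the lattice $s(\Z+i\Z)$ \emph{good} if $\Psi(y,t)\le\epsilon_{k+1}/100$ for all $t\geq s$. By \eqref{shift} and \eqref{hypa}, this inequality can fail only for $t<d$. By Vitali's lemma there are disjoint discs $\oD(y_j,t_j)$, with $s\le t_j<d$, whose five-fold enlargements cover the lattice points of $D(x,70d)$ that are not good, and such that $\mu_j=\mu(y_j,t_j)$ and $q_j=q(y_j,t_j)$ satisfy
\begin{equation}\label{bad}
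\mu_j\sqrt{q_j}>\kappa^{10}\epsilon_kt_j/100 .
\end{equation}
Since $q_j\le\hat q$ and $\mu_j\le\beta d$, it follows that
\begin{equation}\label{bad2}
\mu_j>\kappa^{10}\beta t_j/100,\qquad t_j\le100d/\kappa^{10},\qquad q_j\geq\theta^2\hat q .
\end{equation}
Put $B_j=\oD(y_j,10t_j)$, and let $E$ be $\oD(x,60d)$ with the interiors of the $B_j$ removed.

At a good point $y$ the induction hypothesis applies with $\beta_y=\mu(y,100s)/s$. It gives a function $F_y$ which approximates $g$ to within $e_y=\Lambda_{k+1}\mu(y,100s)^2/s$ at the $(\kappa\beta_y,s)$-generic points of $D(y,20s)$. These points are admissible, so Lemma \ref{apriori} and the maximum principle give $|F_y|\le r^C$ in $D(y,10s)$. Put
$$
\mathcal M(z)=\beta^2d+\sup_{s\le t\le d}\frac{\mu(z,t)^2}{t}.
$$
Apply Lemma \ref{glue} to the good points, and split the sum dyadically according to $|z-y'|$. We obtain a function $g_1$, holomorphic near $E$, such that
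\begin{equation}\label{g1}
|g_1(z)|\le r^C,\qquad e_y+|g_1(z)-F_y(z)|\le C\Lambda_{k+1}\mathcal M(z)\log r
\end{equation}
for $z\in E$ and $|z-y|\le2s$.

\medskip
\emph{Step 2: where $g_1$ is large, $U$ is almost constant.}
Call $z$ \emph{flat} if the oscillation of $U$ on $D(z,\theta^2d)$ is at most $\kappa\theta^7\hat q$. We claim that
\begin{equation}\label{nonflat}
|g_1(z)|<\kappa\Lambda_{k+1}\mathcal M(z)\qquad\text{if $z\in E$ is not flat.}
\end{equation}

Write $m=\kappa\Lambda_{k+1}\mathcal M(z)$, so that $m\geq1/r$ and $m\geq\theta^{-23}d/\hat q$, and suppose that $|g_1(z)|\geq m$. Let $y$ be a lattice point nearest to $z$. By \eqref{g1}, $|F_y(z)|\geq m/2$. There are at least $c\log r$ radii of the form $\varrho=100^{-i}s$ in $[s/\sqrt\kappa,s/100]$, and $|F_y|\le r^C$ on $\oD(z,s)$. Hence for one of these radii
$$
\max_{\oD(z,100\varrho)}|F_y|\le C\max_{\oD(z,\varrho)}|F_y| .
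$$
By Cartan's minimum modulus estimate \cite[Lecture 11]{Le}, it follows that $|F_y|\geq cm$ in $D(z,15\varrho)$ outside a set of content $\varrho/10$. Discard also the points which are not $(\kappa\beta_y,s)$-generic; their content is at most $5s/\kappa=o(\varrho)$. The remaining points are admissible, and $cm\le|g|\le r^C$ at each of them by \eqref{g1}. They include a circle about $z$ with radius in $[10\varrho,15\varrho]$, and a horizontal chord of this circle which passes through a point $z'\in D(z,\varrho)$.

On the circle and the chord, \eqref{gdef} gives
$$
U=\log|g|+\log|P|-\log|\Phi-a|,\qquad\bigl|\nabla\log|\Phi-a|\bigr|=1/|g| .
$$
So the oscillation of $U$ on their union is at most $C(\log r+s/m)\le C\theta^7\hat q\log r$. By the maximum principle, $U-U(z')$ has the same upper bound on $\oD(z',8\varrho)$. By Lemma \ref{harnack}, the oscillation of $U$ on $\oD(z',2\varrho)$ is at most $C\theta^7\hat q\log^2r$. Thus $z$ is flat, which proves \eqref{nonflat}.

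\medskip
\emph{Step 3: $g_1$ is small near the exceptional discs.}
Let $z_0\in\oD(x,40d)$ be $(\kappa^2\beta,d)$-generic. By \eqref{bad2},
\begin{equation}\label{far}
|z_0-y_j|>\kappa t_j\quad\text{for all }j .
\end{equation}
Also, with integration over $D(x,100d)$,
\begin{equation}\label{potentials}
\int\frac{d\mu(\zeta)}{|\zeta-z_0|}\le C\kappa^2\beta\log r,\qquad\int\frac{d\mu(\zeta)}{|\zeta-z_0|^{1/2}}\le C\kappa^2\beta\sqrt d .
\end{equation}
Put $m_0=2\kappa^7\Lambda_{k+1}\beta^2d$. We claim that
\begin{equation}\label{near}
|g_1(z_0)|\le2m_0\qquad\text{if $z_0$ is within distance $d/\kappa$ of some $B_j$.}
\end{equation}

Cover $\oD(x,60d)$ by $C\theta^{-4}$ squares of diameter less than $\theta^2d$. This shows that the values of $U$ at the flat points of this disc lie in a set of measure at most $C\kappa\theta^3\hat q$. So we can choose levels
$$
\ell_+\in\bigl(U(z_0),\,U(z_0)+\kappa^2\theta^3\hat q\bigr),\qquad\ell_-=U(z_0)-\kappa^3\theta^3\hat q ,
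$$
such that no point of $E$ with $U=\ell_+$ is flat. By \eqref{bad2}, $\ell_+-\ell_-=o(q_j/\log r)$, uniformly in $j$. Let $V$ be the component containing $z_0$ of
$$
\bigl\{\zeta\in D(x,50d)\setminus\textstyle\bigcup_jB_j:\ \ell_-<U(\zeta)<\ell_+\bigr\}.
$$
Let $G$ and $\omega$ be Green's function and harmonic measure of $V$ with pole $z_0$. We show that four parts of $\partial V$ have small harmonic measure.

(a) \emph{The level $U=\ell_-$.} Since $\ell_+-U$ is positive and superharmonic in $V$, this part has measure at most $(\ell_+-U(z_0))/(\ell_+-\ell_-)\le1/\kappa$.

(b) \emph{The circle $|\zeta-x|=50d$.} The disc $\oD(z_0,2d/\kappa)$ contains some $\oD(y_j,t_j)$. By Lemma \ref{harnack}, $U>\ell_+$ somewhere in $\oD(z_0,8d/\kappa)$, and hence somewhere on every larger circle about $z_0$. By Lemma \ref{classical}(ii), this part has measure at most $C/\sqrt\kappa$.

(c) \emph{The discs $B_j$.} Suppose that $B_j$ meets $\partial V$. Lemma \ref{harnack}, applied at a common point with radius $11t_j$, gives
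$$
\sup_{D(y_j,60t_j)}(U-\ell_+)^+\geq cq_j/\log r .
$$
In $D(y_j,|z_0-y_j|/10)$ the functions $G$ and $(U-\ell_+)^+$ are subharmonic, they are bounded by $\log r$ and $\hat q$ respectively, and their product vanishes almost everywhere. Moreover, $\omega$ is the Riesz measure of $G$ there. By Jensen's formula, \eqref{far}, Lemma \ref{classical}(i) and \eqref{bad},
$$
\omega(B_j)\le C\sup_{D(y_j,60t_j)}G\le\frac{Ct_j^2\,\hat q\log^2r}{q_j|z_0-y_j|^2}\le\frac{C\mu_j^2\log^2r}{\kappa^{20}\beta^2|z_0-y_j|^2}.
$$
By \eqref{potentials}, the sum over $j$ is at most $C\kappa^{-16}\log^4r$.

(d) \emph{The points where $U=\ell_+$ and $\mathcal M>2\kappa^6\beta^2d$.} By Vitali's lemma these are covered by discs $\oD(\zeta_i,5\varrho_i)$, where $U(\zeta_i)=\ell_+$, $\varrho_i\le d$, the discs $\oD(\zeta_i,\varrho_i)$ are disjoint, and
$$
\sqrt{\varrho_i}\le\frac{\mu(\zeta_i,\varrho_i)}{\kappa^3\beta\sqrt d}.
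$$
Every circle about $\zeta_i$ contains a point where $U\geq\ell_+$. By Lemma \ref{classical}(ii) and \eqref{potentials}, this part has measure at most
$$
C\sum_i\left(\frac{\varrho_i}{\max\{\varrho_i,|\zeta_i-z_0|\}}\right)^{1/2}\le\frac{C}{\kappa^3\beta\sqrt d}\int\frac{d\mu(\zeta)}{|\zeta-z_0|^{1/2}}\le\frac C\kappa .
$$

On the rest of $\partial V$ we have $U=\ell_+$, and so $|g_1|\le m_0$ by \eqref{nonflat}. On parts (a)--(d) we use the bound $|g_1|\le r^C$. Since $m_0\geq1/r$, we obtain
$$
\log|g_1(z_0)|\le\log m_0+C\kappa^{-1/2}\log r ,
$$
and \eqref{near} follows.

\medskip
\emph{Step 4: removal of the exceptional discs.}
Apply (V) to the points of $\oD(x,40d)$ which are not $(\kappa^2\beta,d)$-generic. They lie in the interior of a finite union $X=\bigcup\oD(z_i,5\varrho_i)$, where the discs $\oD(z_i,\varrho_i)$ are disjoint and $\mu(z_i,\varrho_i)>\kappa^2\beta\varrho_i$. In particular, $\sum\varrho_i\le d/\kappa^2$. Choose $R\in[30d,35d]$ so that the circle $|\zeta-x|=R$ misses $X$. By \eqref{far}, every $B_j$ that meets $\oD(x,R)$ lies in the interior of $X$. Let $X'$ be the union of the components of $X$ which contain these discs. Then \eqref{near} applies at every point of $\partial X'$. Define
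$$
F(z)=\frac1{2\pi i}\int_{|\zeta-x|=R}\frac{g_1(\zeta)}{\zeta-z}\,d\zeta .
$$

Let $z\in D(x,20d)$ be $(\kappa\beta,d)$-generic. Then $|z-z_i|\geq10\varrho_i$ for all $i$, and Cauchy's formula gives
$$
|g_1(z)-F(z)|\le Cm_0\sum_i\frac{\varrho_i}{|z-z_i|}\le\frac{Cm_0}{\kappa^2\beta}\int_{D(x,100d)}\frac{d\mu(\zeta)}{|\zeta-z|}\le m_0 .
$$
By \eqref{far}, $z\in E$, and so a lattice point $y$ nearest to $z$ is good. As $\mathcal M(z)\le2\kappa^2\beta^2d$, \eqref{g1} gives $|g_1(z)-F_y(z)|\le m_0$.

Finally, the induction hypothesis also applies at $y$ with $\beta'=101\kappa\beta\geq\beta_y$ in place of $\beta_y$. It gives a function $F_y^*$ which approximates $g$ to within $\Lambda_{k+1}\beta'^2s$, both at $z$ and at all $(\kappa\beta_y,s)$-generic points of $D(y,20s)$. Comparing $F_y^*$ with $F_y$ on a circle of such points, we find that $|g(z)-F_y(z)|\le3\Lambda_{k+1}\beta'^2s\le m_0$. Altogether,
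$$
|g(z)-F(z)|\le3m_0\le\Lambda_k\beta^2d ,
$$
which completes the induction.
\end{proof}

\section{The proofs of Theorems \ref{mainthm} and \ref{polethm}}

Suppose that Theorem \ref{polethm} is false, and keep the notation of Sections \ref{sec:patterns} and \ref{sec:approx}. Put $\gamma=2\alpha-1+77\eta$. By \eqref{eta},
$$
0<\gamma<1-\rho,\qquad22\eta<1-\alpha-\rho/2 .
$$
Let $r=|x|$ be large. By \eqref{large}, Lemma \ref{mainlemma} applies at $x$ with $k=0$ and $\beta=Cr^{\alpha-1}$. So there is a function $F_x$, holomorphic in $D(x,r/50)$, such that $|g-F_x|\le Cr^\gamma$ outside a set of content $o(r)$, and all points outside that set are admissible. By the maximum principle, $|F_x|\le r^C$ in $D(x,r/200)$, and $|F_x-F_{x'}|\le Cr^\gamma$ there if $|x-x'|\le r/200$.

Cover a neighbourhood $|z|>r_1$ of infinity by discs $D(x,|x|/1000)$ with bounded overlap, and combine the $F_x$ by a partition of unity as in Lemma \ref{glue}. The resulting function $\widetilde F$ has polynomial growth, and $|\overline\partial\widetilde F(z)|\le C|z|^{\gamma-1}$. Since $0<\gamma<1$, the integral
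$$
\frac1\pi\int_{|\zeta|>r_1}\overline\partial\widetilde F(\zeta)\left(\frac1{z-\zeta}+\frac1\zeta\right)dA(\zeta)
$$
converges and is $O(|z|^\gamma)$. Subtracting it from $\widetilde F$ leaves a function of polynomial growth which is holomorphic for $|z|>r_1$. Hence there is a polynomial $p$ such that, for all large $r$,
\begin{equation}\label{final}
|g(z)-p(z)|\le Cr^\gamma\qquad(r\le|z|\le2r)
\end{equation}
outside a set of content $o(r)$ which contains the cuts in this annulus.

Suppose first that $p$ is not constant. Then there are arbitrarily large circles about the origin, missing the cuts, on which $g=(1+o(1))p$. On them $g$ has winding number $\deg p$, and $\Phi-a$ has winding number $\frac1{2\pi i}\oint dz/g=O(1)$. By \eqref{gdef}, the winding number of $H$ is bounded. So $H$ has finitely many zeros, which is impossible for a transcendental entire function of order less than one.

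Suppose now that $p$ is constant, and put $h=H/P$. Hadamard's factorization of $H$ gives
$$
\int_{r\le|z|\le2r}|h'/h|\,dA\le Cr^{1+\rho}.
$$
So the annulus contains a horizontal segment of length $r/2$ on which \eqref{final} holds and $\int|h'/h|\,|dz|\le Cr^\rho$. Integrate the identity $g'=1+gh'/h$ along this segment. Since $|g|\le Cr^\gamma$ there, we obtain
$$
r/2\le Cr^\gamma+Cr^{\gamma+\rho}.
$$
This is false for large $r$, and Theorem \ref{polethm} is proved.

Now let $f$ be as in Theorem \ref{mainthm}. By \cite[Lemma 2.1]{BL}, the difference of a transcendental meromorphic function with $\liminf T(r,f)/r=0$ is transcendental. The order $\sigma$ of $\Delta f$ does not exceed that of $f$, so $\sigma<2/3$. If $\Delta f$ had only finitely many zeros, then by Theorem \ref{polethm} the order of $f$ would be at least $1-\sigma/2>2/3$. This contradiction proves Theorem \ref{mainthm}.

\section{The proof of Theorem \ref{examplethm}}

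We construct an entire function $h$ whose zeros fall into finite groups, each contained in a coset of $\Z$, such that the residues of $1/h$ sum to zero on each group. We then solve $\Delta f=1/h$.

We begin with the limiting form of the residue conditions. The function $\erf(s)/s$ is entire of order one in $s^2$, and is not of the form $Ae^{bs^2}$. So it has a zero $s_0$. There are no zeros on the imaginary axis, and so we may take $\Re s_0<0$. Put $R=|s_0|+2$, and for $(\tau,s)$ near $(0,s_0)$ define
$$
I(\tau,s)=\int_{|t|=R}\frac{e^{t^2}dt}{(t-\tau)^2-s^2},\qquad
J(\tau,s)=\int_{-R-i\infty}^{-R+i\infty}\frac{e^{t^2}dt}{(t-\tau)^2-s^2}.
$$
The residue theorem, and for $J$ a shift of the contour to the imaginary axis, give
$$
I(\tau,s)=2\pi i\,e^{\tau^2+s^2}\frac{\sinh2\tau s}{s},\qquad J(0,s)=\pi i\,e^{s^2}\frac{\erf s}{s}.
$$
All zeros of $\erf$ are simple. Hence the map $\mathbf F=(I,J)$ vanishes at $(0,s_0)$ and is biholomorphic near a small closed ball $\mathcal B$ with this centre. We take the radius of $\mathcal B$ less than $\min\{1/4,|\Re s_0|/2\}$.

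Let $k_0$ be large, and let $w_k=(\tau_k,s_k)\in\mathcal B$, for $k\geq k_0$, be parameters. Put
$$
n_k=(k!)^2,\quad m_k=\lceil(k!)^{2/\sigma-1}\rceil,\quad\varepsilon_k=\sqrt{2/n_k},\quad\xi_k=\frac{m_k}{2\varepsilon_ks_k},\quad c_k=\frac{n_{k+1}-n_k}{n_k}\,\xi_k .
$$
Then $|\xi_k|\asymp(k!)^{2/\sigma}$ and $|c_k|\asymp k^2|\xi_k|$, where $2/\sigma\geq3$. Define the groups
$$
Z_{k_0-1}=\{-1,\ldots,-n_{k_0}\},\qquad Z_k=\{c_k-j:\ 0\le j<n_{k+1}-n_k\},
$$
and let $h_0$ be the product of the factors $1-z/b$ over all points $b$ of these groups. All estimates below are uniform in the parameters and in $k_0$.

Let $z=\xi_ke^\zeta$ with $|\zeta|\le5$. The groups before $Z_k$ contain $n_k$ points, all of modulus $O(|\xi_k|/k)$, and they contribute $n_k(1+O(1/k))$ to $zh_0'(z)/h_0(z)$. The group $Z_k$ contributes $-n_ke^\zeta(1+O(1/k))$, and the later groups contribute $O(n_k/k)$. Thus
$$
zh_0'(z)/h_0(z)=n_k\bigl(1-e^\zeta+O(1/k)\bigr).
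$$
By Rouch\'e's theorem, $h_0$ has a unique critical point $x_k=\xi_k(1+O(1/k))$ near $\xi_k$, and it depends continuously on the parameters. Moreover,
\begin{equation}\label{saddle}
\log\frac{h_0(x_ke^\zeta)}{h_0(x_k)}=n_k\bigl(1+\zeta-e^\zeta+O(|\zeta|^2/k)\bigr)\qquad(|\zeta|\le4).
\end{equation}
At this saddle point we place a further group of two points,
$$
a_k=x_k(1+\varepsilon_k\tau_k)-m_k/2,\qquad b_k=a_k+m_k ,
$$
and we put
$$
h(z)=h_0(z)\prod_{k\geq k_0}\left(1-\frac z{a_k}\right)\left(1-\frac z{b_k}\right).
$$
The zeros of $h$ are simple, and there are $r^{\sigma+o(1)}$ of them in $|z|\le r$. So $h$ has order $\sigma$.

Let $h_k$ be $h$ without the two factors belonging to $a_k$ and $b_k$. Put $z=x_ke^{\varepsilon_kt}$ and $\lambda_k=a_kb_k/(\varepsilon_kx_kh_k(x_k))$. Then
\begin{equation}\label{form}
\frac{dz}{\lambda_kh(z)}=\frac z{x_k}\cdot\frac{h_k(x_k)}{h_k(z)}\cdot\frac{\varepsilon_k^2x_k^2}{(z-a_k)(z-b_k)}\,dt .
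\end{equation}
For $|\varepsilon_kt|\le4$, the other pairs change \eqref{saddle} only by $O(k\varepsilon_k|t|)$. Also $m_k/(2\varepsilon_kx_k)=s_k(1+O(1/k))$. Hence, as $k\to\infty$, the coefficient of $dt$ in \eqref{form} is
$$
\frac{e^{t^2}}{(t-\tau_k)^2-s_k^2}+o(1),
$$
uniformly on $|t|=R$ and on compact parts of the line $\Re t=-R$. For $t=-R+iy$ with $|y|\le\pi/\varepsilon_k$, the first and third factors in \eqref{form} are bounded. The second is $O(e^{-cy^2})$, by \eqref{saddle} and the inequality $1-\cos\vartheta\geq2\vartheta^2/\pi^2$ for $|\vartheta|\le\pi$.

Let $I_k$ be the integral of \eqref{form} over $|t|=R$, and let $J_k$ be its integral over the circle $|z|=|x_k|e^{-R\varepsilon_k}$. By dominated convergence,
$$
(I_k,J_k)=\mathbf F(w_k)+o(1),
$$
uniformly in all the parameters. So, for large $k_0$, the map
$$
(w_k)_{k\geq k_0}\longmapsto\Bigl(\mathbf F^{-1}\bigl(\mathbf F(w_k)-(I_k,J_k)\bigr)\Bigr)_{k\geq k_0}
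$$
sends the compact convex set $\prod_{k\geq k_0}\mathcal B$ into itself. It is continuous in the product topology, because the products defining $h_0$ and $h$ converge uniformly in the parameters. By the Schauder--Tychonoff theorem it has a fixed point, and there $I_k=J_k=0$ for all $k\geq k_0$. We fix these values of the parameters.

The equation $I_k=0$ says that the residues of $1/h$ at $a_k$ and $b_k$ cancel. The circle defining $J_k$ encloses exactly the groups $Z_j$ and $\{a_j,b_j\}$ with $j<k$. Hence the residues sum to zero on each $Z_j$ as well.

The zeros of $h$ lie in a sector $|\arg(-z)|\le\vartheta_0<\pi/2$. So $|h(z)|\geq c|z|^2$ in a sector about the positive real axis, and
$$
f(z)=-\sum_{j=0}^\infty\frac1{h(z+j)}
$$
is meromorphic in the plane. It satisfies $\Delta f=1/h$, which has order $\sigma$ and no zeros.

It remains to find the order of $f$. Its poles are simple, and its residue at $p$ is minus the sum of the residues of $1/h$ at $p,p+1,p+2,\ldots$. This sum vanishes unless $p$ lies in the same coset as some group and between its end points. For $|\xi_k|/2\le r<|\xi_{k+1}|/2$ we therefore have
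$$
n(r,f)=O(m_k+n_{k+1})\le r^{1-\sigma/2+o(1)},
$$
where we have used $\sigma\le1-\sigma/2$.

On $|z|\le2r$, the terms of the series with $j\geq Cr$ have a bounded sum. For $j<Cr$ we use the standard bound $\log|h(z+j)|\geq-r^{\sigma+o(1)}$, which holds when $z+j$ is at distance at least $r^{-2}$ from the zeros of $h$. This excludes at most $r^{1+\sigma+o(1)}$ discs of radius $r^{-2}$, so some circle about the origin with radius in $[r,2r]$ misses them all. On that circle $\log^+|f|\le r^{\sigma+o(1)}$. Hence the order of $f$ is at most $1-\sigma/2$. By Theorem \ref{polethm} it is exactly $1-\sigma/2$, and the proof is complete.

\end{document}
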